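# Spatial depth ranks on a single ball determine a distribution in infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz and Konen proved that the values of the spatial depth on a dense subset of a separable Hilbert space determine the underlying probability measure, up to a two-point exception. We show that in infinite dimension an arbitrarily small ball suffices. For a large class of measures, including all non-atomic ones, the values are not needed either: the order in which the depth ranks the points of that ball determines the measure. Non-atomic measures are also determined by an arbitrarily small patch of their quantiles of a single order. No moment or smoothness assumptions are made. All three statements fail in every finite dimension.

## 1. Known results and new results

Let $H$ be a real separable Hilbert space and let $P,Q$ be Borel probability measures on $H$. The spatial distribution function, the spatial depth [3, 4, 11] and the associated potential are

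$$F_P(x)=\int_{z\ne x}\frac{x-z}{\|x-z\|}\,dP(z),\qquad \mathrm{SD}_P=1-\|F_P\|,\qquad h_P(x)=\int(\|x-z\|-\|z\|)\,dP(z).$$

A *median* of $P$ is a minimizer of $h_P$. For non-atomic $P$ and $\|v\|<1$, a *$v$-quantile* is a solution of $F_P(x)=v$. We call $P,Q$ a *swapped pair* if

$$P=\beta\delta_m+(1-\beta)\delta_{m'},\qquad Q=(1-\beta)\delta_m+\beta\delta_{m'},\qquad m\neq m',\quad \tfrac12<\beta\le1.$$

The depths of a swapped pair agree everywhere except at $m$ and $m'$.

**Known results.** Koltchinskii [8] proved that $F_P$ determines $P$ when $\dim H<\infty$. In any dimension, $h_P$ determines $P$ among measures with a first moment; see Gorin and Koldobskii [7] and Lyons [9]. To my knowledge, the strongest results are those of González-Sanz and Konen [6], which hold for arbitrary $P,Q$:

- If $F_P=F_Q$ on a dense subset of $H$, then $P=Q$.
- If $\mathrm{SD}_P=\mathrm{SD}_Q$ on all of $H$, then $P=Q$.
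- If $\dim H\ge2$ and $\mathrm{SD}_P=\mathrm{SD}_Q$ on a dense subset of $H$, then $P=Q$ or $P,Q$ is a swapped pair.

These results require exact values throughout the space.

**New results.** In Theorems 1–3 we assume $\dim H=\infty$. Let $\mathcal D\subset H$ be any set that is dense in some open ball. The ball may be arbitrarily small and need not meet the supports.

**Theorem 1 (one ball suffices).** *Let $P,Q$ be arbitrary. If $\mathrm{SD}_P=\mathrm{SD}_Q$ on $\mathcal D$, then $P=Q$ or $P,Q$ is a swapped pair.*

This contains the infinite-dimensional case of the depth theorem of [6]. Our main result discards the depth values as well.

**Theorem 2 (the ordering suffices).** *Suppose that*

$$\big(\mathrm{SD}_P(x)-\mathrm{SD}_P(x')\big)\big(\mathrm{SD}_Q(x)-\mathrm{SD}_Q(x')\big)\ge0\qquad\text{for all }x,x'\in\mathcal D.\tag{1}$$

*(a) If each of $P,Q$ has a median that is not one of its atoms, then $P=Q$.*

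*(b) If both are finitely supported and neither is a Dirac mass, then $P=Q$ or they have the same two-point support.*

Thus, for any two distinct non-atomic laws, every ball contains two points that they rank in strictly opposite orders.

The exception in (b) is necessary. For $P=\beta\delta_m+(1-\beta)\delta_{m'}$ and $x\ne m,m'$ we have $\|F_P(x)\|^2=1-2\beta(1-\beta)(1-\cos\angle mxm')$, so the ordering does not depend on $\beta\in(0,1)$. I do not classify the pairs satisfying (1) outside cases (a) and (b).

**Theorem 3 (one patch of quantiles suffices).** *Let $P,Q$ be non-atomic, let $0<\sigma<1$, and let $W$ be a nonempty relatively open subset of the sphere $\{v\in H:\|v\|=\sigma\}$. If $P$ and $Q$ have a common $v$-quantile for each $v\in W$, then $P=Q$.*

**Proposition 4 (failure in finite dimension).** *For every $d<\infty$ and every open ball $U\subset\mathbb R^d$, there are distinct $P,Q$ with positive densities such that $F_P=F_Q$ outside $U$ and (1) holds on all of $\mathbb R^d$. All their quantiles with $\|v\|$ sufficiently close to $1$ coincide.*

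**Method and credit.** Limits along sequences $x+ce_k$, with $(e_k)$ orthonormal, create an additional coordinate $c$. This device is used for $F_P$ in [6], following ideas of [7]. We apply it to $\|F_P\|^2$, which becomes analytic on a half-space.

The principle that slopes determine convex functions is due to [1, 10]. We use it through a comparison of $h_Q$ with a multiple of $h_P$, a device familiar from eikonal equations and slope determination (see, e.g., [5]).

The main new step is Proposition 8, a differential inequality for any function that transforms one depth into another. It follows from a Bochner-type identity evaluated at suitable minimum points. No result of [6] is assumed.

## 2. Passing to a half-space

Let $K=H\oplus\mathbb Re$, where $e$ is a new unit vector orthogonal to $H$. Write points of $K$ as $X=x+ce$, and let $\Omega=\{c>0\}$. The formulas for $F_P$ and $h_P$ make sense on $K$, for any finite positive measure carried by $H$. Put

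$$E_P=\|F_P\|^2.$$

Both $h_P$ and $E_P$ are even in $c$.

### Elementary facts

By dominated convergence, $F_P$ is continuous at every non-atom. Also, for each unit vector $u$, as $\rho\downarrow0$,

$$\frac{h_P(X+\rho u)-h_P(X)}\rho\to\langle F_P(X),u\rangle+P\{X\},\qquad F_P(X+\rho u)\to F_P(X)+P\{X\}u.\tag{2}$$

The function $h_P$ is convex and Lipschitz, and $F_P(X)$ is a subgradient at $X$. In particular $F_P$ is monotone.

By (2), $X$ minimizes $h_P$ if and only if $\|F_P(X)\|\le P\{X\}$. If this inequality is strict, the minimizer is unique. Minimizers lie in $H$, because $h_P$ increases strictly with $|c|$.

For a probability measure,

$$\|X\|\ge\|X\|\,\|F_P(X)\|\ge h_P(X)\ge\|X\|-2\int\min(\|z\|,\|X\|)\,dP(z).$$

Hence

$$h_P(X)/\|X\|\to1\quad\text{and}\quad E_P(X)\to1\qquad\text{as }\|X\|\to\infty.\tag{3}$$

### Derivatives in the half-space

For $X\in\Omega$ and $z\in H$, let $r_z=\|X-z\|\ge c$ and $u_z=(X-z)/r_z$. Define

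$$a_P=\int\frac{dP(z)}{r_z},\qquad B_P=\int\frac{u_z\otimes u_z}{r_z}\,dP(z),\qquad A_P=a_PI-B_P,\qquad S_P=a_P^2-\operatorname{tr}B_P^2.$$

The operator $B_P$ is nonnegative and of trace class, and

$$\nabla h_P=F_P,\qquad D^2h_P=A_P,\qquad \operatorname{tr}B_P=a_P,\qquad\langle F_P,e\rangle=c\,a_P.\tag{4}$$

All these maps are real-analytic on $\Omega$, and $B_P$ is analytic in trace norm. Indeed, for $\|Y\|<c/2$ the complex bilinear square of $X+iY-z$ has real part at least $\frac34r_z^2$. So the integrands of $F_P,a_P,B_P$ extend holomorphically, with local bounds independent of $z$.

If $P$ is a non-Dirac probability measure, the vectors $u_z$ are not almost surely parallel. Then $\|B_P\|<a_P$, so $A_P$ is positive and invertible. Consequently

$$0<E_P<1\quad\text{and}\quad\nabla E_P=2A_PF_P\ne0\qquad\text{on }\Omega.\tag{5}$$

### Three lemmas

For $X_k=x_k+c_ke$ and $X=x+ce$ with $c\ge0$, write $X_k\rightsquigarrow X$ if $x_k\to x$ weakly and $\|X_k\|\to\|X\|$.

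**Lemma 5.** *Every bounded sequence in $K$ has a subsequence with $X_k\rightsquigarrow X$ for some $X$. Whenever $X_k\rightsquigarrow X$, we have $\limsup|c_k|\le c$ and $h_P(X_k)\to h_P(X)$. If also $P\{X\}=0$, then $E_P(X_k)\to E_P(X)$, and $\langle F_P(X_k),v\rangle\to\langle F_P(X),v\rangle$ for all $v\in H$.*

*Proof.* The existence of the subsequence and the bound on $c_k$ follow from weak compactness and weak lower semicontinuity of the norm. Expanding squares gives $\|X_k-z\|\to\|X-z\|$ for every $z\in H$. The remaining claims follow by dominated convergence. For $E_P$, use

$$E_P(X)=\iint_{z,z'\ne X}\frac{r_z^2+r_{z'}^2-\|z-z'\|^2}{2r_zr_{z'}}\,dP(z)\,dP(z'),$$

whose integrand is a cosine. ∎

**Lemma 6.** *If $P,Q$ are finite positive measures on $H$ and $h_P-h_Q$ is constant on $\Omega$, then $P=Q$.*

*Proof.* By (4), $a_P=a_Q$. With $\mu=P-Q$, this says that

$$\int_0^\infty s^{-1/2}\exp(-sc^2)\int\exp(-s\|x-z\|^2)\,d\mu(z)\,ds=0\qquad(x\in H,\ c>0).$$

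By uniqueness of Laplace transforms and continuity, the inner integral vanishes at $s=1$. So $d\tilde\mu=\exp(-\|z\|^2)\,d\mu$ satisfies $\int\exp(\lambda\langle x,z\rangle)\,d\tilde\mu=0$ for all $x$ and all real $\lambda$. This expression is entire in $\lambda$. Hence the Fourier transform of $\tilde\mu$ vanishes, and $\mu=0$. ∎

**Lemma 7.** *Under the hypothesis of Theorem 1, $E_P=E_Q$ on $\Omega$. Under (1), $\nabla E_P$ and $\nabla E_Q$ are linearly dependent at every point of $\Omega$.*

*Proof.* Let $\mathcal D$ be dense in the ball with centre $x_0$ and radius $\delta$, and put $U=\{X\in\Omega:\|X-x_0\|<\delta\}$. Let $(e_k)$ be an orthonormal sequence in $H$. For $X=x+ce\in U$, the points $x+ce_k$ eventually lie in that ball. We can therefore choose $x_k\in\mathcal D$ with $\|x_k-x-ce_k\|\to0$, and then $x_k\rightsquigarrow X$.

In the first case, Lemma 5 gives $E_P=E_Q$ on $U$. Analyticity extends this to $\Omega$.

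In the second case, (1) also holds with $E$ in place of $\mathrm{SD}$. Lemma 5 gives

$$(E_P(X)-E_P(X'))(E_Q(X)-E_Q(X'))\ge0\qquad(X,X'\in U).$$

Thus $\langle\nabla E_P,V\rangle\langle\nabla E_Q,V\rangle\ge0$ on $U$ for all $V\in K$, which forces linear dependence. The Gram determinant of the two gradients is analytic, so it vanishes throughout $\Omega$. ∎

## 3. Proof of Theorem 1

By Lemma 7 it suffices to prove the following statement, which we will use again:

$$E_P=E_Q\text{ on }\Omega\quad\Longrightarrow\quad P=Q\text{ or }P,Q\text{ is a swapped pair}.\tag{6}$$

Fix $X\in K$ and put $p=P\{X\}$, $q=Q\{X\}$. By reflection, $E_P=E_Q$ off $H$. So (2) gives $\|F_P(X)+pu\|=\|F_Q(X)+qu\|$ for all unit $u\notin H$, and by density for all unit $u$. Comparing $u$ with $-u$ gives

$$p^2+\|F_P\|^2=q^2+\|F_Q\|^2,\qquad pF_P=qF_Q.$$

The unordered pairs $\{p,\|F_P\|\}$ and $\{q,\|F_Q\|\}$ therefore coincide. Every point is thus of one of two types:

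- **Type I:** $p=q$ and $\|F_P\|=\|F_Q\|$.
- **Type II:** $p\ne q$, $\|F_P\|=q$ and $\|F_Q\|=p$.

Let $0<\kappa<1$. By (3) and Lemma 5, $h_Q-\kappa h_P$ attains its minimum on $K$. At a minimizer, (2) gives $\|F_Q-\kappa F_P\|\le q-\kappa p$, and hence

$$\|F_Q\|-q\le\kappa(\|F_P\|-p).$$

If the minimizer has type I, this shows that it is a median of both measures. If it has type II, this shows that $p<q$. It is then the unique median of $Q$ and is not a median of $P$.

**Case 1: $P,Q$ have a common median.** The minimizer must have type I. Therefore $h_Q-\min h_Q\ge\kappa(h_P-\min h_P)$ everywhere. Let $\kappa\uparrow1$ and then exchange $P$ and $Q$. We find that $h_P-h_Q$ is constant, so $P=Q$ by Lemma 6.

**Case 2: they have no common median.** The minimizer has type II. By symmetry, $P$ and $Q$ have unique, distinct medians, both of type II. After translating and scaling, these are $-v$ and $v$ with $\|v\|=1$.

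Put $\nu=P+Q$. At a point of type II we have $\|F_\nu\|\le p+q$. So both medians minimize $h_\nu$, which is therefore constant on $[-v,v]$. In particular,

$$\int(\|z-v\|+\|z+v\|-2\|z\|)\,d\nu(z)=0.$$

By the equality case of the triangle inequality, $\nu$ is carried by $\{sv:|s|\ge1\}$.

Identify the line $\mathbb Rv$ with $\mathbb R$. On it, $F_P(s)=P(-\infty,s)-P(s,\infty)$, and likewise for $Q$. Both functions are nonpositive for $s<-1$ and nonnegative for $s>1$. Their absolute values agree off the atoms of $\nu$. So the ordinary distribution functions agree for $|s|>1$, and

$$P-Q=\gamma(\delta_{-v}-\delta_v)\quad\text{for some }\gamma\ne0.$$

On $\Omega$ we now have $0=E_P-E_Q=\gamma\langle\nabla h_\nu,u_{-v}-u_v\rangle$. In the plane spanned by $v$ and $e$, the vector $u_{-v}-u_v$ is nonzero and orthogonal to $u_{-v}+u_v$ when $c>0$. It is therefore tangent to the ellipses with foci $\pm v$. Hence $h_\nu$ is constant on the half-ellipse through $-\sqrt2v$, $e$ and $\sqrt2v$, which gives

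$$0=2h_\nu(e)-h_\nu(\sqrt2v)-h_\nu(-\sqrt2v)=2\int\Big(\sqrt{1+s^2}-\max(\sqrt2,|s|)\Big)\,d\nu(s).$$

The integrand is zero for $|s|=1$ and positive for $|s|>1$. So $\nu$ is carried by $\{\pm v\}$. Since $h_\nu$ is constant on $[-v,v]$, each of these points has $\nu$-mass $1$. Thus $P,Q$ is a swapped pair. ∎

## 4. Proof of Theorem 2 for non-atomic measures

### 4.1. Two identities

In this subsection, $P,Q$ are any non-Dirac probability measures satisfying (1). By Lemma 7, (5) and the submersion theorem, near each point of $\Omega$ we can write $E_Q=\psi(E_P)$ with $\psi$ smooth. We claim that

$$A_QF_Q=\psi'(E_P)\,A_PF_P,\qquad S_Q=\psi'(E_P)\,S_P-2\psi''(E_P)\,\|A_PF_P\|^2.\tag{7}$$

The first identity is the chain rule. For the second, define

$$L\varphi=\operatorname{tr}\big(D^2\varphi-c^{-1}(\partial_c\varphi)I\big)+c^{-1}\partial_c\varphi$$

whenever the operator in parentheses is of trace class. For $\dim H=d$ this would be $\Delta-dc^{-1}\partial_c$, an extension operator of the kind used in [2]. It satisfies

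$$L(\psi\circ\varphi)=\psi'(\varphi)L\varphi+\psi''(\varphi)\|\nabla\varphi\|^2.$$

Drop the subscript $P$, and let a dot denote the directional derivative at $X$ in the direction $F(X)$. By symmetry of $D^3h$ and by (4),

$$\tfrac12D^2E=A^2+\dot A,\qquad\tfrac12\partial_cE=\langle AF,e\rangle=\dot c\,a+c\,\dot a=c(a^2+\dot a).$$

Therefore

$$\tfrac12LE=\operatorname{tr}(B^2-2aB-\dot B)+a^2+\dot a=-S.$$

The same holds for $Q$. Applying $L$ to $E_Q=\psi(E_P)$ proves (7).

### 4.2. Reduction to a differential inequality

For the rest of Section 4, $P$ and $Q$ are non-atomic. Then $h_P$ and $h_Q$ are $C^1$ on $K$. For any non-atomic $P$,

$$F_P:\Omega\to\{V\in\Omega:\|V\|<1\}\quad\text{is a diffeomorphism}.\tag{8}$$

Indeed, $F_P$ is injective and a local diffeomorphism, because $A_P$ is positive and invertible on the convex set $\Omega$. For $V$ in the target, the convex function $h_P-\langle V,\cdot\rangle$ is coercive by (3), so it has a minimizer $X$. Then $F_P(X)=V$, and $\langle V,e\rangle>0$ forces $X\in\Omega$.

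By (8), the level sets of $E_P$ in $\Omega$ are connected. Hence $E_Q=\psi(E_P)$ on $\Omega$ for a single smooth function $\psi:(0,1)\to(0,1)$. By symmetry $\psi$ has a smooth inverse. By (3), $\psi(1-)=1$, so $\psi$ is increasing. By reflection and continuity, $E_Q=\psi(E_P)$ at every point of $K$ where $0<E_P<1$. Put

$$y(t)=\frac{t\psi'(t)}{\psi(t)}.$$

**Proposition 8.** *At every $t$ with $y(t)>1$,*

$$t\,y'(t)\le-\tfrac13\,(y(t)-1)^2.$$

We first deduce the theorem. Suppose $y(t_0)>1$. Since $y$ is decreasing wherever it exceeds $1$, we have $y\ge y(t_0)$ on $(0,t_0]$. Integrating the inequality gives

$$0<\frac1{y(t)-1}\le\frac1{y(t_0)-1}-\frac13\log\frac{t_0}t\qquad(0<t\le t_0),$$

which is impossible for small $t$. So $y\le1$ everywhere.

Exchanging $P$ and $Q$ replaces $y$ by $1/y$ at corresponding levels, so $y\equiv1$. Since $\psi(1-)=1$, we get $\psi(t)=t$. Now (6) gives $P=Q$.

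It remains to prove Proposition 8.

### 4.3. Test points

**Lemma 9.** *Suppose $y(t_0)>1$, and let $\kappa=\sqrt{\psi(t_0)/t_0}$. There are numbers $\varepsilon_j\downarrow0$ and a bounded sequence $X_j\in\Omega$ such that $E_P(X_j)\to t_0$ and, at $X_j$,*

$$F_Q=\kappa F_P+\varepsilon_je,\qquad A_Q\ge\kappa A_P.$$

*Proof.* The function $g(t)=\sqrt{\psi(t)}-\kappa\sqrt t$ satisfies $g(t_0)=0$ and $g'(t_0)>0$. Choose $0<t_1<t_0<t_2<1$ with $g$ strictly increasing on $[t_1,t_2]$. The set

$$Z=\{X\in K:t_1\le E_P(X)\le t_2\}$$

is bounded by (3), and $\|F_Q\|-\kappa\|F_P\|=g(E_P)$ on it. Let $0<\varepsilon<\min(-g(t_1),g(t_2))$. By Lemma 5,

$$J=h_Q-\kappa h_P-\varepsilon|c|$$

attains its minimum over $Z$ at some point $X$.

Suppose $E_P(X)=t_1$, and let $X_s=X+sF_P(X)$. Monotonicity gives $\|F_P(X_s)\|\ge\|F_P(X)\|$, so $X_s\in Z$ for small $s>0$. But then

$$J(X_s)-J(X)\le s\|F_P(X)\|\,(g(t_1)+\varepsilon)+o(s)<0,$$

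a contradiction.

Suppose $E_P(X)=t_2$, and let $X_s$ minimize $h_Q+\|\cdot-X\|^2/(2s)$. Then $X_s=X-sF_Q(X_s)=X-sF_Q(X)+o(s)$. Monotonicity gives $\|F_Q(X_s)\|\le\|F_Q(X)\|$. Since $\psi$ is increasing, $X_s\in Z$ for small $s>0$. But then

$$J(X_s)-J(X)\le-s\|F_Q(X)\|\,(g(t_2)-\varepsilon)+o(s)<0,$$

again a contradiction.

So $X$ is a local minimizer of $J$ in $K$. It does not lie in $H$, where the derivative of $J$ in the direction $e$ equals $-\varepsilon$. By reflection we may take $X\in\Omega$. The first- and second-order conditions at $X$ are the two asserted relations. They imply $|g(E_P(X))|\le\varepsilon$, so $E_P(X)\to t_0$ as $\varepsilon\to0$. ∎

### 4.4. An operator inequality

Fix a unit vector $\xi\in K$, and let $\Pi$ be the orthogonal projection onto $\xi^\perp$. For a trace-class operator $B\ge0$, put $a=\operatorname{tr}B$, $A=aI-B$, $S=a^2-\operatorname{tr}B^2$, and

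$$C=\Pi B\Pi,\qquad\alpha=\operatorname{tr}C=\langle A\xi,\xi\rangle,\qquad T=2a+\alpha-\frac{\operatorname{tr}C^2}\alpha.$$

We assume $\alpha>0$. We have $0\le\operatorname{tr}C^2\le\alpha^2$, and

$$\operatorname{tr}B^2=(a-\alpha)^2+2\|\Pi B\xi\|^2+\operatorname{tr}C^2,\qquad\|A\xi\|^2=\alpha^2+\|\Pi B\xi\|^2.$$

Hence

$$S=\alpha T-2\|A\xi\|^2,\qquad2a\le T\le2a+\alpha\le3a.\tag{9}$$

**Lemma 10.** *Let $B_1,B_2$ be two such operators with $A_2\ge A_1$ and $b:=a_2-a_1\ge0$. Put $\Gamma=(\alpha_2-\alpha_1)(b+\alpha_2)$. Then*

$$\|(A_2-A_1)\xi\|^2\le\Gamma,\qquad\alpha_2(T_2-T_1)\ge\tfrac23\Gamma.$$

*Proof.* Let $M=A_2-A_1\ge0$ and $\delta=\langle M\xi,\xi\rangle=\alpha_2-\alpha_1\geq 0$. We have $0\le\Pi M\Pi=b\Pi-C_2+C_1$. Therefore $C_2-C_1\le b\Pi$ and $\|\Pi M\Pi\|\le b+\alpha_1$. The Cauchy–Schwarz inequality for $M$ gives

$$\|M\xi\|^2=\delta^2+\|\Pi M\xi\|^2\le\delta^2+\delta(b+\alpha_1)=\Gamma.$$

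Next, since $\alpha_1\le\alpha_2$,

$$\frac{\operatorname{tr}C_2^2}{\alpha_2}-\frac{\operatorname{tr}C_1^2}{\alpha_1}\le\frac{\operatorname{tr}\big((C_2+C_1)(C_2-C_1)\big)}{\alpha_2}\le2b.$$

Thus $T_2-T_1\ge\delta$. By (9), also $T_2-T_1\ge2b-\alpha_1$. Multiply these two inequalities by $2\alpha_2+\alpha_1$ and $\delta$ respectively, and add. The result is $3\alpha_2(T_2-T_1)\ge2\Gamma$. ∎

### 4.5. Estimates near the boundary

The test points may approach $H$, where the Hessians can blow up or degenerate. The next lemma controls both possibilities.

**Lemma 11.** *For non-atomic $Q$ there is a Lebesgue-null set $N$ with the following property. Let $X_j=x_j+c_je\in\Omega$ be bounded, with $E_Q(X_j)\to\tau\in(0,1)\setminus N$. Put $a_j=a_Q(X_j)$. Let $\xi_j$ be unit vectors with $\langle\xi_j,e\rangle=O(c_ja_j)$, and put $\alpha_j=\langle A_Q(X_j)\xi_j,\xi_j\rangle$.*

*(i) If $(a_j)$ is bounded, then $\liminf\alpha_j>0$.*

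*(ii) If $a_j\to\infty$, then $c_j^2a_j^3=o(\alpha_j)$.*

*Proof.* If $Q$ is not carried by a line, let $N=\emptyset$. Otherwise identify that line with $\mathbb R$, and let $G$ be the distribution function of $Q$. The monotone quantile function $G^{-1}$ has a finite derivative outside a null set. Let $N$ be the image of that null set under $p\mapsto(2p-1)^2$.

(i) Suppose $\alpha_j\to0$ along a subsequence. With $\ell_j=X_j+\mathbb R\xi_j$, we have

$$\alpha_j=\int\frac{\operatorname{dist}(z,\ell_j)^2}{\|X_j-z\|^3}\,dQ(z).$$

Along a further subsequence, $\operatorname{dist}(z,\ell_j)\to0$ for $Q$-almost every $z$. Choose two distinct such points. The lines $\ell_j$ then converge, uniformly on bounded sets, to the line $\ell$ through them. So $Q$ is carried by $\ell$, and a subsequence of $(X_j)$ converges in norm to some $x_*\in\ell$.

Fatou's lemma gives $\int|x_*-z|^{-1}dQ<\infty$. With $p=G(x_*)$, continuity gives $\tau=E_Q(x_*)=(2p-1)^2$. Thus $0<p<1$ and $G^{-1}$ is differentiable at $p$. It follows that $x_*=G^{-1}(p)$ and

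$$\int\frac{dQ(z)}{|x_*-z|}=\int_0^1\frac{dp'}{|G^{-1}(p)-G^{-1}(p')|}=\infty,$$

a contradiction.

(ii) Let $m(\rho)$ be the supremum of the $Q$-masses of balls of radius $\rho$. Then $m(\rho)\to0$ as $\rho\to0$. Otherwise there would be balls with radii tending to zero and masses bounded below. Some point would lie in infinitely many of them, and it would be an atom.

Hölder's inequality gives, for every $\rho>0$,

$$a_j\le\rho^{-1}+m(\rho)^{2/3}\Big(\int\|X_j-z\|^{-3}dQ\Big)^{1/3}.$$

Since $a_j\to\infty$, it follows that

$$c_j^2a_j^3=o\Big(\int c_j^2\|X_j-z\|^{-3}dQ\Big)=o\big(\langle B_Q(X_j)e,e\rangle\big).$$

Splitting $e$ into its components orthogonal and parallel to $\xi_j$ gives

$$\langle B_Q(X_j)e,e\rangle\le2\alpha_j+2\langle\xi_j,e\rangle^2a_j=2\alpha_j+O(c_j^2a_j^3).$$

Combining the last two displays proves (ii). ∎

### 4.6. Proof of Proposition 8

By continuity it suffices to treat $t_0$ with $y_0:=y(t_0)>1$ and $\psi(t_0)\notin N$. Take $\kappa,\varepsilon_j,X_j$ from Lemma 9. We evaluate everything at $X_j$ and suppress $j$. All limits are as $j\to\infty$.

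Use the notation of Section 4.4 with

$$B_1=\kappa B_P,\qquad B_2=B_Q,\qquad\xi=F_P/\|F_P\|.$$

Put $t=E_P$, $f=\kappa\sqrt t$ and $n=A_1\xi\ne0$. Then $f\to\sqrt{\psi(t_0)}>0$ and $F_Q=f\xi+\varepsilon e$. By (4), the $e$-component of this relation is $\varepsilon=cb$. So $b>0$, and Lemma 10 applies. Also $0<\langle\xi,e\rangle=ca_1/f\le ca_2/f$, so Lemma 11 applies.

Set

$$\eta=\frac{\psi'(t)}{\kappa^2}\to y_0,\qquad\zeta=\frac{t\psi''(t)}{\kappa^2}\to\zeta_0:=\frac{t_0^2\psi''(t_0)}{\psi(t_0)},\qquad\omega=\frac\varepsilon fA_2e.$$

The identities (7) become

$$A_2\xi=\eta n-\omega,\qquad2\zeta\|n\|^2=\eta S_1-S_2.\tag{10}$$

**The error $\omega$ is negligible.** Put $\Lambda=\alpha_2(b+\alpha_2)$. Pass to a subsequence along which $a_2$ is bounded or tends to infinity. We claim that

$$\|\omega\|^2+a_2|\langle\omega,\xi\rangle|=o(\Lambda).\tag{11}$$

If $a_2$ is bounded, the left side tends to zero, while $\Lambda$ is bounded below by Lemma 11(i). If $a_2\to\infty$, use $\varepsilon=cb$, $b\le a_2$ and $0\le A_2\le a_2I$ to obtain

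$$\|\omega\|^2\le\frac b{f^2}\,c^2a_2^3,\qquad a_2|\langle\omega,\xi\rangle|\le\frac bf\sqrt{c^2a_2^3\,\alpha_2}.$$

Both are $o(b\alpha_2)$ by Lemma 11(ii). This proves (11).

Since $\Lambda\le2a_2\alpha_2$, (11) gives $\langle\omega,\xi\rangle=o(\alpha_2)$. By (10),

$$\alpha_2=\eta\alpha_1-\langle\omega,\xi\rangle.\tag{12}$$

Hence $\alpha_1/\alpha_2\to1/y_0$ and $\Gamma/\Lambda\to1-1/y_0>0$. So (11) also holds with $\Gamma$ in place of $\Lambda$.

**The main estimate.** By (10) and Lemma 10, $\|(\eta-1)n-\omega\|^2\le\Gamma$. Together with (11), this yields

$$\Gamma\ge\big((y_0-1)^2-o(1)\big)\|n\|^2,\qquad\|A_2\xi\|^2=\eta^2\|n\|^2+o(\Gamma).\tag{13}$$

Now (9)–(13) and Lemma 10 give

$$\begin{aligned}
2\zeta\|n\|^2&=\eta\alpha_1T_1-2\eta\|n\|^2-\alpha_2T_2+2\|A_2\xi\|^2\\
&=2\eta(\eta-1)\|n\|^2-\alpha_2(T_2-T_1)+\langle\omega,\xi\rangle T_1+o(\Gamma)\\
&\le2\eta(\eta-1)\|n\|^2-\big(\tfrac23-o(1)\big)\Gamma.
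\end{aligned}$$

The last line uses $0\le T_1\le3a_2$. Divide by $2\|n\|^2$, use (13), and pass to the limit:

$$\zeta_0\le y_0(y_0-1)-\tfrac13(y_0-1)^2.$$

Since $t_0y'(t_0)=\zeta_0-y_0(y_0-1)$, this proves Proposition 8, and with it Theorem 2 for non-atomic measures. ∎

## 5. Proof of Theorem 2 when there are atoms

**Lemma 12.** *Let $P,Q$ be non-Dirac and satisfy (1). If $P$ has an atom $z_0$ with $F_P(z_0)\ne0$, then there is $\lambda>0$ such that*

$$1-E_Q=\lambda(1-E_P)\quad\text{on }\Omega.\tag{14}$$

*Proof.* By Section 4.1, $\nabla E_Q=\theta\nabla E_P$, where $\theta$ is analytic and is locally a function of $E_P$. In particular, $\theta$ is constant along every continuous curve in $\Omega$ on which $E_P$ is constant.

Translate so that $z_0=0$. Write $P=p\delta_0+P'$ with $P'\{0\}=0$, and put $q=Q\{0\}$. Let $v=F_P(0)$, $\hat v=v/\|v\|$, and

$$u(\varphi)=\cos\varphi\,\hat v+\sin\varphi\,e,\qquad\varphi\in[\pi/4,3\pi/4].$$

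Then $F_P(\rho u)=pu+F_{P'}(\rho u)$. As $\rho\downarrow0$, uniformly in $\varphi$,

$$F_{P'}(\rho u)\to v,\qquad\|\partial_\varphi F_{P'}(\rho u)\|\le\rho\,a_{P'}(\rho u)\to0.$$

The last limit follows by dominated convergence, since $\rho/r_z\le\sqrt2$. The same reasoning applies to $Q$. So, in $C^1$ as functions of $\varphi$,

$$\begin{aligned}
E_P(\rho u)&\to p^2+\|v\|^2+2p\|v\|\cos\varphi,\\
E_Q(\rho u)&\to q^2+\|F_Q(0)\|^2+2q\langle F_Q(0),\hat v\rangle\cos\varphi.
\end{aligned}$$

Hence $\theta(\rho u)=\partial_\varphi E_Q/\partial_\varphi E_P$ converges uniformly to a constant $\lambda$.

For $t$ in a small interval around $p^2+\|v\|^2$ and all small $\rho$, the equation $E_P(\rho u(\varphi))=t$ has a unique solution $\varphi$, continuous in $\rho$. Along each resulting curve $\theta$ is constant, so it equals $\lambda$. Since $\theta$ is locally a function of $E_P$, it equals $\lambda$ on an open subset of $\Omega$. By analyticity it equals $\lambda$ everywhere.

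Thus $E_Q-\lambda E_P$ is constant. By (3) the constant is $1-\lambda$, and by (5) $\lambda>0$. ∎

**Proof of Theorem 2(a).** By Section 4 and symmetry, we may assume that $P$ has an atom $z_0$. Then $F_P(z_0)\ne0$, since otherwise $z_0$ would be the only median of $P$. So (14) holds.

At a median that is not an atom, $F_P$ vanishes and is continuous. Thus $\inf_\Omega E_P=0$, and likewise $\inf_\Omega E_Q=0$. Taking suprema in (14) gives $\lambda=1$. The medians of a swapped pair are atoms, so (6) gives $P=Q$. ∎

**Proof of Theorem 2(b).** The measure $P$ has at least two atoms, and $F_P$ vanishes at no more than one of them. So (14) holds on $\Omega$, and by reflection on $K\setminus H$.

Let $z_1,\dots,z_k$ be the points of the two supports, with masses $p_i,q_i\ge0$. Fix $i$ and translate so that $z_i=0$. Put $P'=P-p_i\delta_0$ and $Q'=Q-q_i\delta_0$. For a unit vector $u\notin H$ and real $\rho\ne0$,

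$$E_P(\rho u)=p_i^2+E_{P'}(\rho u)+2\operatorname{sgn}(\rho)\,p_i\langle u,F_{P'}(\rho u)\rangle,$$

and similarly for $Q$. So (14) takes the form $g_1(\rho)+\operatorname{sgn}(\rho)g_2(\rho)=0$, where $g_1,g_2$ are analytic on all of $\mathbb R$ and

$$g_2(\rho)=\frac d{d\rho}\big(q_ih_{Q'}-\lambda p_ih_{P'}\big)(\rho u).$$

Both $g_1+g_2$ and $g_1-g_2$ vanish on a half-line, so $g_2\equiv0$. Hence $q_ih_{Q'}-\lambda p_ih_{P'}$ is constant on $\Omega$. Lemma 6 gives

$$q_iq_j=\lambda p_ip_j\qquad(i\ne j).$$

Since each support has at least two points, the supports coincide. If $k\ge3$, then for distinct $i,j,l$,

$$q_i^2=\frac{(q_iq_j)(q_iq_l)}{q_jq_l}=\lambda p_i^2.$$

So $Q=\sqrt\lambda\,P$, and comparing total masses gives $P=Q$. ∎

## 6. Proof of Theorem 3

Choose $v_0\in W$ and $\delta>0$ such that $W$ contains all points of the sphere within distance $\delta$ of $v_0$. Put

$$W^+=\{V\in\Omega:\|V\|=\sigma,\ \|V-v_0\|<\delta\}.$$

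Let $V=v+\gamma e\in W^+$. Take an orthonormal sequence $(e_k)$ in $H$ orthogonal to $v$ and $v_0$. Then $v+\gamma e_k\in W$, so there are points $x_k\in H$ with

$$F_P(x_k)=F_Q(x_k)=v+\gamma e_k.$$

They are bounded by (3), so $x_k\rightsquigarrow X$ along a subsequence. By Lemma 5, both $F_P(X)$ and $F_Q(X)$ have norm $\sigma$ and $H$-component $v$. Their $e$-components are nonnegative, so both vectors equal $V$, and $X\in\Omega$.

By (8), $\Sigma=F_P^{-1}(W^+)$ is a nonempty smooth hypersurface in $\Omega$. We have just shown that the gradient of $w=h_P-h_Q$ vanishes on it.

We now follow the uniqueness argument of the Cauchy–Kovalevskaya theorem. Put $a=a_P-a_Q$ and $B=B_P-B_Q$. By (4),

$$a=c^{-1}\partial_cw,\qquad D^2w=aI-B,\qquad\operatorname{tr}B=a.$$

Let $k\ge2$, and suppose that $D^jw=0$ on $\Sigma$ for $1\le j<k$. Fix $X\in\Sigma$, with unit normal $n$. The symmetric form $D^kw(X)$ vanishes whenever one argument is tangent to $\Sigma$. So it equals $\lambda n^{\otimes k}$ for some scalar $\lambda$.

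The derivative $\partial_n^{k-2}a(X)$ involves only derivatives of $w$ of orders $1,\dots,k-1$, so it is zero. Therefore $\partial_n^{k-2}B(X)=-\lambda\,n\otimes n$. Taking traces gives $\lambda=0$.

By induction, all derivatives of $w$ of positive order vanish on $\Sigma$. Analyticity makes $w$ constant on $\Omega$, and Lemma 6 gives $P=Q$. ∎

## 7. Proof of Proposition 4

Assume that $U$ is centred at $0$. Take a nonzero real radial $\varphi\in C_c^\infty(U)$, and define $g$ by $\hat g(\xi)=|\xi|^{d+1}\hat\varphi(\xi)$. Then $g$ is real, radial and nonzero.

The weak derivatives of $\hat g$ up to order $d+1$ are square integrable. By the Plancherel theorem and Cauchy–Schwarz, $\int(1+|z|)|g(z)|\,dz<\infty$. Also $\int g=\hat g(0)=0$. The classical formula

$$|x|=C_d\int\frac{1-\cos\langle x,\xi\rangle}{|\xi|^{d+1}}\,d\xi,\qquad C_d>0,$$

together with Fubini's theorem and Fourier inversion gives

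$$\int|x-z|\,g(z)\,dz=-C_d(2\pi)^d\varphi(x).$$

Let $\gamma$ be the standard Gaussian density. Let $P$ and $Q$ have densities proportional to $g_++\gamma$ and $g_-+\gamma$. The normalizing constants agree, and $P\ne Q$. By the last display, $F_P-F_Q$ is a multiple of $\nabla\varphi$, so it vanishes outside $U$.

Both potentials are radial and convex. Hence both depths are nonincreasing functions of $|x|$, and (1) holds everywhere.

Finally, $\max_{\overline U}\|F_P\|<1$ because $P$ has full support. If $\|v\|<1$ exceeds this maximum, the $v$-quantile of $P$ lies outside $U$ and is also the $v$-quantile of $Q$. ∎
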